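\documentclass[12pt,reqno]{amsart}

\usepackage{hyperref}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\del}{\backslash}
\newcommand{\con}{/}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\CR}{\mathrm{CR}}

\begin{document}

\sloppy

\title{Taking minors while losing few tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geelen showed that each element of a matroid can be deleted or contracted without splitting a tangle. We prove that this can be done while losing at most $3k/4$ of the tangles of order at most $k$, for all $k\ge 2$ at once. The bound holds for every single-element deletion or contraction that splits no tangle, and in that form it is best possible for every $k\ge 4$.
\end{abstract}

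\maketitle

\section{Introduction}

Let $e$ be an element of a matroid $M$ and let $N$ be $M\del e$ or $M\con e$. Each tangle in $N$ induces a tangle of the same order in $M$ (the definitions are in Section~\ref{sec:tangles}), and this map can fail to be a bijection in two ways. A tangle in $M$ {\em splits} in $N$ if more than one tangle induces it, and is {\em lost} in $N$ if no tangle does. Geelen~\cite[Theorem~1.1]{Geelen} proved that, for at least one of the two choices of $N$, no tangle splits. We strengthen this by controlling both kinds of failure.

\begin{theorem}\label{main}
For each element $e$ of a matroid $M$ there exists $N\in\{M\del e, M\con e\}$ such that no tangle splits in $N$ and, for every $k\ge 2$, at most $3k/4$ tangles of order at most $k$ are lost in $N$.
\end{theorem}

The bound depends neither on the size of $M$ nor on its number of tangles. Only maximal tangles can be lost. So the tangles of $N$, ordered by truncation, form a copy of the forest of tangles of $M$ with a few leaves removed.

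Theorem~\ref{main} follows from Geelen's theorem and the next result, which is false without its hypothesis on splitting.

\begin{theorem}\label{any}
Let $N\in\{M\del e,M\con e\}$. If no tangle of $M$ splits in $N$, then, for every $k\ge 2$, at most $3k/4$ tangles of order at most $k$ are lost in $N$.
\end{theorem}

One might hope to lose at most one tangle, or at least boundedly many. This is not possible.

\begin{theorem}\label{sharp}
For each $k\ge 4$ there are real-representable matroids $M_1$ and $M_2$, each with an element $e$, such that
\begin{itemize}
\item[(i)] $M_1$ has $\lfloor 3k/4\rfloor-1$ tangles of order $k$ that are lost in both $M_1\del e$ and $M_1\con e$, and
\item[(ii)] no tangle of $M_2$ splits in $M_2\con e$, and $\lfloor 3k/4\rfloor$ tangles of order at most $k$ are lost in $M_2\con e$.
\end{itemize}
\end{theorem}

Thus, for every $k\ge4$, Theorem~\ref{any} is optimal and Theorem~\ref{main} is within one tangle of being optimal. We do not know whether the choice between deletion and contraction can save that last tangle. The upper bounds also hold for pivot minors and vertex minors; see Theorem~\ref{pm}.

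Keeping a tangle in a minor has been studied by Geelen, Gerards, Robertson, and Whittle~\cite{GGRW}, by Brettell, Jowett, Oxley, Semple, and Whittle~\cite{BJOSW}, and by Li and Chen~\cite{LC}. In those papers the elements to be removed are chosen to suit one tangle. Here the element is prescribed and all tangles are considered together.

We take the connectivity of a set $X$ in $M$ to be
$$\lambda_M(X)=r(X)+r(E(M)\setminus X)-r(M).$$
In~\cite{Geelen,GGRW} one is added to this function, so the orders of matroid tangles there exceed ours by one.

\section{Connectivity systems and tangles}\label{sec:tangles}

By a {\em connectivity system} we mean a pair $K=(E,\lambda)$, where $E$ is finite and $\lambda$ is a symmetric, submodular, integer-valued function on the subsets of $E$ with $\lambda(\emptyset)=0$. Such a function is non-negative and satisfies
\begin{equation}\label{posi}
\lambda(X\setminus Y)+\lambda(Y\setminus X)\le\lambda(X)+\lambda(Y).
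\end{equation}
Write $\cS_k(K)=\{X\subseteq E:\lambda(X)<k\}$. Following~\cite{GGRW}, a {\em tangle of order} $k\ge1$ is a collection $\cT\subseteq\cS_k(K)$ such that
\begin{itemize}
\item[(T1)] $\cT$ contains exactly one of $X$ and $E\setminus X$ for each $X\in\cS_k(K)$,
\item[(T2)] no three members of $\cT$, distinct or not, cover $E$, and
\item[(T3)] $\cT$ does not contain the complement of a singleton.
\end{itemize}
We regard the order as part of the tangle. For $1\le j\le k$, the tangle $\cT\cap\cS_j(K)$ of order $j$ is a {\em truncation} of $\cT$. A set is {\em $\cT$-weak} if it is a subset of a member of $\cT$. We will often use two immediate consequences of the axioms: a set in $\cS_k(K)$ belongs to $\cT$ if it is a singleton, or if it is covered by two $\cT$-weak sets.

Parts of partitions are allowed to be empty.

\begin{lemma}\label{partition}
Let $\cC\subseteq\cS_k(K)$ contain every set in $\cS_k(K)$ that is a subset of a member of $\cC$. If three members of $\cC$ cover $E$, then three members of $\cC$ partition $E$.
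\end{lemma}

\begin{proof}
Take a cover by three members of least total size. If two of them, $X$ and $Y$, intersect, then by~\eqref{posi} one of $X\setminus Y$ and $Y\setminus X$ is in $\cC$, giving a smaller cover.
\end{proof}

A {\em $(\cT,\cT')$-separator} is a set $A\in\cT$ with $E\setminus A\in\cT'$. One exists unless one of the two tangles is a truncation of the other. We write $\kappa(\cT,\cT')$ for the least connectivity of a $(\cT,\cT')$-separator, and call a separator attaining this value {\em efficient}. Both tangles have order greater than $\kappa(\cT,\cT')$.

Let $e\in E$ and $E_0=E\setminus\{e\}$; we abbreviate $X\setminus\{e\}$ and $X\cup\{e\}$ to $X-e$ and $X+e$. A connectivity system $K_0=(E_0,\lambda_0)$ is a {\em reduction} of $K$ if the function $\lambda(X)-\lambda_0(X)$, for $X\subseteq E_0$, takes values in $\{0,1\}$ and is non-decreasing under inclusion. By symmetry, we then have
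$$\lambda_0(X-e)\le\lambda(X)\le\lambda_0(X-e)+1$$
for all $X\subseteq E$; in particular $\lambda(\{e\})\le 1$. Call $X$ {\em intact} if $\lambda(X)=\lambda_0(X-e)$. The complement of an intact set is intact, and so is every subset of an intact set that does not contain $e$.

A tangle $\cT_0$ of order $k$ in $K_0$ {\em induces} the tangle $\{X\in\cS_k(K):X-e\in\cT_0\}$ of order $k$ in $K$. So $\cT_0$ induces a tangle $\cT$ of order $k$ if and only if $X-e\in\cT_0$ for every $X\in\cT$. The terms {\em splits} and {\em lost} are defined as in the introduction.

For the rest of this section and all of the next, $K_0$ is a reduction of $K$. For matroids the following lemma is well known; see~\cite[Section~2.5]{GZ}.

\begin{lemma}\label{down}
If $\cT$ is a tangle of order $k\ge2$ in $K$, then $\cT\cap\cS_{k-1}(K_0)$ is a tangle of order $k-1$ in $K_0$ that induces the truncation of $\cT$ to order $k-1$. Hence a lost tangle is not a truncation of any other tangle.
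\end{lemma}

\begin{proof}
We have $\{e\}\in\cT$. If $X\in\cS_{k-1}(K_0)$, then $X$ and $X+e$ are both in $\cS_k(K)$, so either both or neither belong to $\cT$. The three axioms, and the statement about the induced tangle, follow directly.
\end{proof}

The hypothesis that no tangle splits will be used only through the next lemma.

\begin{lemma}\label{efficient}
Suppose that no tangle splits in $K_0$. Let $A$ be a $(\cT,\cT')$-separator in $K$ and let $s=\kappa(\cT,\cT')$.
\begin{itemize}
\item[(i)] $\lambda_0(A-e)\ge s$. In particular, efficient separators are intact.
\item[(ii)] If $Z\subseteq A-e$ and $\lambda_0(Z)<s$, then $Z+e\in\cT'$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\lambda_0(A-e)<s$. Apply Lemma~\ref{down} to the truncations of $\cT$ and $\cT'$ to order $s+1$. We obtain two tangles of order $s$ in $K_0$, one containing $A-e$ and the other containing its complement. They induce the same tangle, since $\cT$ and $\cT'$ agree on $\cS_s(K)$. This contradiction proves~(i).

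In~(ii) we have $s\ge1$, and both $Z$ and $Z+e$ have connectivity at most $s$ in $K$. So $Z\in\cT$. By~(i), $Z$ is not a $(\cT,\cT')$-separator, so $Z\in\cT'$. Since $\{e\}\in\cT'$, we get $Z+e\in\cT'$.
\end{proof}

\section{Lost tangles}

Throughout this section we assume that no tangle splits in $K_0$.

A lost tangle gives a partition of $E_0$ into three sets of low connectivity. We show that this partition has to cut through the other lost tangles, and that each of them raises the total connectivity of the three sets by two, on average. The proof of the first lemma adapts the uncrossing argument for titanic sets from~\cite[Section~4]{GGW}; see also~\cite[Theorem~4.2]{LC}.

Given a tangle $\cT$ in $K$, call a set {\em relevant} if it contains $e$ and is an efficient $(\cT,\cT')$-separator for some tangle $\cT'$.

\begin{lemma}\label{three}
Let $\cT$ be a lost tangle of order $k$ and let $A$ be a relevant set. Then there is a partition $(Y_1,Y_2,Y_3)$ of $E_0$ into sets in $\cS_k(K_0)$ with the following property. If $A'$ is an efficient $(\cT,\cT')$-separator with $e\in A'\subseteq A$, then, for each $i$, we have $\lambda(A'\cup Y_i)\ge k$ and the set $A'\cap Y_i$ is $\cT'$-weak.
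\end{lemma}

\begin{proof}
We first show that, for each relevant set $A'$ and each $Y\in\cS_k(K_0)$,
\begin{equation}\label{shift}
\text{at least one of $Y\setminus A'$ and $A'\cup Y$ is in $\cS_k(K)$.}
\end{equation}
Let $A'$ be an efficient $(\cT,\cT')$-separator. By Lemma~\ref{efficient}(ii) and axiom (T2) for $\cT'$, one of $(A'-e)\setminus Y$ and $A'\cap Y$ has connectivity at least $\lambda(A')=\lambda_0(A'-e)$ in $K_0$. So, by~\eqref{posi} or by submodularity, one of $Y\setminus A'$ and $(A'-e)\cup Y$ has connectivity at most $\lambda_0(Y)$ in $K_0$. Both $Y\setminus A'$ and $A'\cup Y$ are intact, because $E\setminus A'$ is. This proves~\eqref{shift}.

Let $\cC$ consist of the sets $Y\in\cS_k(K_0)$ for which $Y\setminus A$ is $\cT$-weak. Let $(Y,Z)$ be a partition of $E_0$ with $\lambda_0(Y)<k$. Since $A\in\cT$, at most one of $Y$ and $Z$ is in $\cC$. By~\eqref{shift}, one of the disjoint sets $Y\setminus A$ and $Z\setminus A$ is in $\cS_k(K)$, so one of them is $\cT$-weak. Hence $\cC$ satisfies (T1) in $K_0$.

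Suppose that $E_0\setminus\{x\}\in\cC$ for some $x\in E_0$. Then $E$ is covered by $A$, a $\cT$-weak set, and $\{x\}$. So $x\notin A$. But then $\{x\}$ is intact and belongs to $\cT$, contrary to (T2). Hence $\cC$ satisfies (T3).

Now $X-e\in\cC$ for every $X\in\cT$, and $\cT$ is lost, so $\cC$ violates (T2). By Lemma~\ref{partition}, there is a partition $(Y_1,Y_2,Y_3)$ of $E_0$ into members of $\cC$.

Let $A'$ and $\cT'$ be as in the statement. The sets $Y_i\setminus A'$ and $A'\cup Y_i$ are covered by $A$ and $Y_i\setminus A$, so each of them belongs to $\cT$ if it is in $\cS_k(K)$. Thus $Y_i\setminus A'$ is $\cT$-weak, by~\eqref{shift}. As $A'\cup Y_1$, $Y_2\setminus A'$, and $Y_3\setminus A'$ cover $E$, we must have $\lambda(A'\cup Y_1)\ge k$, and likewise for $Y_2$ and $Y_3$. Submodularity in $K_0$ now gives
$$\lambda_0(A'\cap Y_i)\le\lambda(A')+\lambda_0(Y_i)-k<\lambda(A'),$$
so $A'\cap Y_i$ is $\cT'$-weak by Lemma~\ref{efficient}(ii).
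\end{proof}

A {\em tree-decomposition} of $E$ is a tree $F$ with a partition $(P_v:v\in V(F))$ of $E$. For an edge $f$ and a vertex $v$, let $P(f,v)$ be the union of the parts in the component of $F-f$ that contains $v$. The {\em width} of $f$ is $\lambda(P(f,v))$. We need the following result of Geelen, Gerards, and Whittle~\cite[Theorem~9.1]{GGW}.

\begin{theorem}\label{tree}
Let $\cT_1,\ldots,\cT_n$ be tangles in $K$, none a truncation of another. Then there is a tree-decomposition of $E$ with $V(F)=\{1,\ldots,n\}$ such that $P(f,v)\notin\cT_v$ for every edge $f$ and vertex $v$, and such that, for any two vertices $v$ and $w$, one of the two sides of some edge is an efficient $(\cT_v,\cT_w)$-separator.
\end{theorem}

By the first property, an edge that gives a $(\cT_v,\cT_w)$-separator lies on the path from $v$ to $w$. By the same property, every edge $f$ of that path with width at most $\kappa(\cT_v,\cT_w)$ gives the $(\cT_v,\cT_w)$-separator $P(f,w)$. Hence, if $f$ is any edge of minimum width on the path, then $P(f,w)$ is an efficient $(\cT_v,\cT_w)$-separator.

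\begin{theorem}\label{general}
If $K_0$ is a reduction of $K$ in which no tangle splits, then, for every $k\ge2$, at most $3k/4$ tangles of order at most $k$ are lost in $K_0$.
\end{theorem}

\begin{proof}
It suffices to show that, among any $n\ge2$ lost tangles, there is one whose order $k$ satisfies $n\le3k/4$. By Lemma~\ref{down}, we can apply Theorem~\ref{tree} to these tangles. Let $z$ be the vertex of $F$ with $e\in P_z$.

\medskip\noindent{\em Choosing a root.}
Start with $F$. While the current tree has an edge, delete from it an edge of minimum width and keep the component that is further from $z$. This ends with a single vertex $r\ne z$. Each of these trees consists of a vertex and everything beyond it as seen from $z$, so $r$ is a leaf of $F$. Every deleted edge lies on the path from $r$ to $z$. For each $v\neq r$, the edge that was deleted when $v$ was discarded has minimum width on the path from $r$ to $v$.

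Root $F$ at $r$, let $u$ be the neighbour of $r$, and let $k$ be the order of $\cT_r$. For $v\ne r$, let $p(v)$ be the parent of $v$, let $d_v$ be its number of children, and let $A_v$ be the union of the parts of $v$ and its descendants.

Apply Lemma~\ref{three} to $\cT_r$ and $A:=A_u$ to obtain $(Y_1,Y_2,Y_3)$. By the choice of $r$, for each $v\ne r$ there is an efficient $(\cT_r,\cT_v)$-separator $A'$ with $A_v+e\subseteq A'\subseteq A$. Therefore:
\begin{itemize}
\item[(a)] $e\in P_z$ and $A_u\subseteq A$,
\item[(b)] $A_v$ is an efficient $(\cT_{p(v)},\cT_v)$-separator for each $v\ne r$, and
\item[(c)] $A_v\cap Y_i$ is $\cT_v$-weak for each $v\ne r$ and each $i$.
\end{itemize}
Keeping $F$, $A$, and $(Y_1,Y_2,Y_3)$ fixed, choose the parts $P_v$ again so that (a), (b), and (c) hold and $\sum_{v\ne r}|A_v|$ is minimum. Lemma~\ref{three} applies to the new set $A_u$, so
\begin{equation}\label{root}
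\lambda_0((A_u-e)\cup Y_i)=\lambda(A_u\cup Y_i)\ge k\qquad(i=1,2,3).
\end{equation}

\medskip\noindent{\em The cost of a vertex.}
Let $C_i(v)=P_v\cap Y_i$. For $v\ne r$, let $B_v=E\setminus A_v$ and
$$c_i(v)=\lambda_0((B_v-e)\cup C_i(v))-\lambda_0(B_v-e).$$
The set $B_v$ is intact, so the last term equals $\lambda(A_v)$.

\begin{claim}
We have $c_i(v)\ge0$ for all $v\neq r$. If $v\notin\{r,z\}$ and $C_i(v)\ne\emptyset$, then $c_i(v)\ge1$.
\end{claim}

Suppose that $c_i(v)<0$, or that $v\ne z$ and $c_i(v)=0$. Let $W=B_v\cup C_i(v)$. If $v\ne z$, then $W$ is intact: either $e\notin A_v$ and $E\setminus W\subseteq A_v$, or $e\in A_w$ for a child $w$ of $v$ and $W\subseteq B_w$. So in both cases $\lambda(W)\le\lambda(A_v)$. By (b) and (c), the set $E\setminus W$ is then an efficient $(\cT_{p(v)},\cT_v)$-separator, and Lemma~\ref{efficient}(i) rules out $c_i(v)<0$. So $v\ne z$, and moving $C_i(v)$ from $P_v$ to $P_{p(v)}$ preserves (a), (b), and (c). By minimality, $C_i(v)=\emptyset$. This proves the claim.

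For $v\notin\{r,z\}$, the {\em sides} of $v$ are the set $B_v$, the sets $A_w$ for the children $w$ of $v$, and the non-empty sets $C_i(v)$. They partition $E$ and are $\cT_v$-weak, so there are at least four of them. By the claim,
\begin{equation}\label{cost}
c_1(v)+c_2(v)+c_3(v)\ge3-d_v.
\end{equation}
Since $\sum_{v\ne r}d_v=n-2$, the right-hand sides of~\eqref{cost} sum to $2n-4+d_z$.

\medskip\noindent{\em Counting.}
List the vertices so that the path $r=v_0,v_1,\ldots,v_\ell=z$ comes first and each vertex comes after its parent. Build $Y_i$ by adding the sets $C_i(v)$ in this order. When $C_i(v)$ is added, with $v\neq r$, the current set $Z$ is contained in $B_v-e$. So, by submodularity,
\begin{equation}\label{marginal}
\lambda_0(Z\cup C_i(v))-\lambda_0(Z)\ge c_i(v).
\end{equation}
Let $b=\sum_i\lambda_0(C_i(r))$. Summing gives
\begin{equation}\label{total}
3k-3\ \ge\ \sum_i\lambda_0(Y_i)\ \ge\ b+2n-4+d_z+\sum_ic_i(z).
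\end{equation}
Taking complements in~\eqref{root}, we have, for $i\ne j$,
\begin{equation}\label{pair}
\lambda_0(C_i(r))+\lambda_0(C_j(r))\ge\lambda_0(C_i(r)\cup C_j(r))\ge k.
\end{equation}
Hence $b\ge3k/2$.

Suppose, for a contradiction, that $n>3k/4$. Then the integer $b+2n-4$ exceeds $3k-4$. It follows that $d_z=0$, that $c_i(z)=0$ for each $i$, and that equality holds in every instance of \eqref{cost} and~\eqref{marginal}. So each $v\notin\{r,z\}$ has exactly four sides, and $c_i(v)=1$ whenever $C_i(v)\ne\emptyset$. Moreover $b=3k+1-2n<3k/2+1$, so equality holds throughout~\eqref{pair} for some pair, say $\{1,2\}$.

\medskip\noindent{\em The case of equality.}
For disjoint sets $X,Y\subseteq E_0$, let
$$I(X,Y)=\lambda_0(X)+\lambda_0(Y)-\lambda_0(X\cup Y).$$
By submodularity, $I$ is non-negative and is non-decreasing in each argument. For disjoint sets $X$, $Y$, and $Z$ we have the identity
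\begin{equation}\label{chain}
I(X,Y\cup Z)=I(X\cup Y,Z)+I(X,Y)-I(Y,Z).
\end{equation}
In particular, for disjoint sets $X_1,X_2,Z_1,Z_2$ with $I(Z_1,Z_2)=0$,
\begin{equation}\label{skew}
I(X_1\cup X_2,Z_1\cup Z_2)\ge I(X_1,Z_1)+I(X_2,Z_2).
\end{equation}

Write $C_i^j=C_i(v_j)$. For $1\le j\le\ell$ and $i\in\{1,2\}$, let
\begin{gather*}
A^j=A_{v_j}-e,\qquad B^j=B_{v_j},\qquad s^j=\lambda_0(A^j),\\
S_i^j=C_i^j\cup\cdots\cup C_i^\ell,\qquad a_i^j=I(S_i^j,B^j).
\end{gather*}
Suppose that $C_i^0\cup\cdots\cup C_i^{j-1}\subseteq Z\subseteq B^j$, and add $C_i^j,\ldots,C_i^\ell$ to $Z$ in turn. By submodularity and equality in~\eqref{marginal}, the successive increases in $\lambda_0$ are exactly $c_i(v_j),\ldots,c_i(v_\ell)$. These do not depend on $Z$, so
\begin{equation}\label{screen}
I(S_i^j,Z)=a_i^j.
\end{equation}

We prove, by induction on $j$, that
\begin{align}
a_1^j+a_2^j&<s^j,\quad\text{and}\label{U}\\
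a_1^j+a_2^j&\le I(S_1^j\cup S_2^j,B^j).\label{Q}
\end{align}
By~\eqref{screen} we have $a_i^1=I(S_i^1,C_i^0)$, and by equality in~\eqref{pair} we have $I(C_1^0,C_2^0)=0$. So~\eqref{Q} holds for $j=1$, by~\eqref{skew}. By~\eqref{root},
$$a_i^1\le I(A^1,C_i^0)\le s^1+\lambda_0(C_i^0)-k.$$
Hence $a_1^1+a_2^1\le2s^1-k<s^1$, which is~\eqref{U} for $j=1$.

Now assume that~\eqref{U} and~\eqref{Q} hold for some $j<\ell$. We drop the superscript $j$ and replace the superscript $j+1$ by a prime. Let $t=\max(s,s')$. The tangle $\cT_{v_j}$ has order greater than $t$ and $v_j$ has just four sides, so, by (T2), the union $X$ of any two sides has $\lambda(X)>t$. Either $X$ or its complement is contained in $B'$, so $X$ is intact. Thus
\begin{equation}\label{sides}
\lambda_0(X-e)>t\quad\text{for each union $X$ of two sides of $v_j$.}
\end{equation}
By~\eqref{screen} we have $a_i'=I(S_i',C_i\cup B)$, so~\eqref{chain} gives
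\begin{equation}\label{step}
a_i'=a_i+I(S_i',C_i)-I(C_i,B).
\end{equation}
If $C_i=\emptyset$, then $a_i'=a_i$. If $C_i\ne\emptyset$, then $I(C_i,B)=\lambda_0(C_i)-1$, while~\eqref{sides} gives
$$I(S_i',C_i)\le I(A',C_i)\le s'+\lambda_0(C_i)-t-1;$$
so $a_i'\le a_i-(t-s')$. Therefore, if at least one of $C_1$ and $C_2$ is non-empty, then
$$a_1'+a_2'<s-(t-s')\le s',$$
and~\eqref{U} holds for $j+1$. There are three cases.

First suppose that $C_1=C_2=\emptyset$. Then $S_i'=S_i$ and $a_i'=a_i$, and~\eqref{Q} holds for $j+1$ since $B\subseteq B'$. By \eqref{Q} and~\eqref{sides},
$$a_1'+a_2'\le I(A',B)=s'+s-\lambda_0(A'\cup B)<s',$$
so~\eqref{U} also holds for $j+1$.

Next suppose that exactly one of the two sets, say $C_1$, is non-empty. By \eqref{chain}, \eqref{Q}, and~\eqref{step},
\begin{align*}
I(S_1'\cup S_2',B')&\ge I(S_1'\cup S_2',C_1\cup B)\\
&=I(S_1\cup S_2,B)+I(S_1'\cup S_2',C_1)-I(C_1,B)\\
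&\ge a_1+a_2+I(S_1',C_1)-I(C_1,B)\ =\ a_1'+a_2'.
\end{align*}

Finally suppose that both sets are non-empty. By \eqref{sides} and~\eqref{U},
\begin{align*}
s+1&\le\lambda_0(C_1\cup C_2)\le\lambda_0(C_1)+\lambda_0(C_2)\\
&=I(C_1,B)+I(C_2,B)+2\le a_1+a_2+2\le s+1.
\end{align*}
So $I(C_1,C_2)=0$ and $I(C_i,B)=a_i$ for $i=1,2$. Then $a_i'=I(S_i',C_i)$ by~\eqref{step}, and~\eqref{Q} for $j+1$ follows from~\eqref{skew}. This completes the induction.

Since $c_i(z)=0$, we have $a_i^\ell=\lambda_0(C_i^\ell)$. Since $z$ has no children, the complement of $C_1^\ell\cup C_2^\ell$ in $E_0$ is $B^\ell\cup C_3^\ell$. Hence
$$a_1^\ell+a_2^\ell\ge\lambda_0(C_1^\ell\cup C_2^\ell)=s^\ell+c_3(z)=s^\ell,$$
contrary to~\eqref{U}.
\end{proof}

\section{Matroids}

The tangles of a matroid $M$ are those of $K(M)=(E(M),\lambda_M)$.

\begin{lemma}\label{matroid}
For each element $e$ of $M$, both $K(M\del e)$ and $K(M\con e)$ are reductions of $K(M)$.
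\end{lemma}

\begin{proof}
For $X\subseteq E(M)-e$ we have
$$\lambda_M(X)-\lambda_{M\con e}(X)=r(X)+r(\{e\})-r(X+e).$$
This is $1$ if $e$ is a non-loop spanned by $X$, and is $0$ otherwise. The statement for deletion follows by duality.
\end{proof}

Theorem~\ref{general} and Lemma~\ref{matroid} give Theorem~\ref{any}. By~\cite[Theorem~1.1]{Geelen}, at least one of $M\del e$ and $M\con e$ satisfies its hypothesis, so Theorem~\ref{main} follows.

That hypothesis cannot be dropped. Let $M$ be the parallel connection of $n$ copies of $U_{2,4}$ at a common element $e$. The copies induce $n$ distinct tangles of order $2$ in $M$. All of them are lost in $M\con e$, which is a direct sum of copies of $U_{1,3}$ and has no tangle of order $2$.

\section{Pivot minors}

We use the notation of~\cite{Geelen} and refer to Oum~\cite{Oum} for background. For a simple graph $G=(V,E)$ with adjacency matrix $A$, let $\rho_G(X)$ be the rank of $A[X,V\setminus X]$ over GF$(2)$. Then $\CR(G)=(V,\rho_G)$ is a connectivity system. It is unchanged when $G$ is replaced by a pivot $G\times e$ or by a local complement $G*v$.

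\begin{lemma}\label{cutrank}
For each vertex $v$ of $G$, the system $\CR(G-v)$ is a reduction of $\CR(G)$.
\end{lemma}

\begin{proof}
For $X\subseteq V\setminus\{v\}$, the difference $\rho_G(X)-\rho_{G-v}(X)$ is $0$ if column $v$ of $A[X,V\setminus X]$ is a linear combination of the other columns, and is $1$ otherwise. If there is such a combination for $X$, then it also works for each subset of $X$.
\end{proof}

Let $e$ be an edge incident with $v$. Geelen~\cite[Theorem~4.4]{Geelen} proved that no tangle splits in at least two of the systems $\CR(G-v)$, $\CR((G\times e)-v)$, and $\CR((G*v)-v)$. By Lemma~\ref{cutrank}, all three are reductions of $\CR(G)$. So Theorem~\ref{general} gives the following.

\begin{theorem}\label{pm}
Let $e$ be an edge incident with a vertex $v$ in a simple graph $G$. At least two of the graphs $H=G-v$, $H=(G\times e)-v$, and $H=(G*v)-v$ have the following property: no tangle of $\CR(G)$ splits in $\CR(H)$ and, for every $k\ge2$, at most $3k/4$ tangles of order at most $k$ are lost in $\CR(H)$. In particular, one of the two pivot minors $G-v$ and $(G\times e)-v$ has this property.
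\end{theorem}

\section{Examples}

In this section we prove Theorem~\ref{sharp}. Fix $k\ge4$ and let $m=\lfloor3k/4\rfloor-1$, so that $m\ge2$.

Let $W$ be a real vector space with basis $w_0,\ldots,w_m$, and let $L_j=\langle w_{j-1},w_j\rangle$ for $1\le j\le m$. Let $H$ be the sequence of $2m+2$ vectors
$$w_0,\ \ w_0+w_1,\ \ w_0-w_1,\ \ \ldots,\ \ w_{m-1}+w_m,\ \ w_{m-1}-w_m,\ \ w_m,$$
coloured $1,2,3,1,2,3,\ldots$ in turn. Each $L_j$ contains two or three terms of $H$, and these have distinct colours. The four {\em branches at $j$} are the two singletons $\{w_{j-1}+w_j\}$ and $\{w_{j-1}-w_j\}$, the set of terms that precede them, and the set of terms that follow them. We need three facts.
\begin{itemize}
\item[(H1)] Each colour class is independent and its complement spans $W$.
\item[(H2)] For $q\le3$, any $q$ branches at $j$ together contain at least $q$ colours.
\item[(H3)] If $S\subseteq H$ has connectivity at most $1$ in the matroid of $H$, and its span does not contain $L_j$, then $S$ lies in one branch at $j$.
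\end{itemize}
For (H1), each vector in a colour class involves a basis vector that is absent from the later vectors of the class. The complement of the class spans $L_1$, and then spans $w_2,\ldots,w_m$ in turn. For (H2), a branch with more than one term contains all three colours, and the one-term branches lie in $L_j$. For (H3), the matroid of $H$ is the $2$-sum of $m$ copies of $U_{2,4}$ along a path. So it is connected, and its only $2$-separations are the $m-1$ displayed by the edges of that path; see~\cite[Section~8.3]{Oxley}.

Let $n_i$ be the number of terms of colour $i$. Then $n_i\ge2$ and, since $2m+2\le3k/2$, we have $n_i+n_j\le k$ for $i\ne j$. So a real vector space $G$ of dimension $k-2$ has subspaces $G_1,G_2,G_3$ with $\dim G_i=k-1-n_i$ such that any two of them span $G$. We work in $G\oplus W\oplus\langle f\rangle$, where $f$ is a new vector, and we set
$$V_0=G\oplus\langle f\rangle\qquad\text{and}\qquad V_j=G\oplus L_j\quad(1\le j\le m).$$

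A {\em block} on a subspace $U$ is a family of $3\dim U$ vectors in $U$, any $\dim U$ of which form a basis of $U$. However a block is partitioned into three sets, one of them spans $U$. For each term $h$ of $H$, of colour $i$ say, take a block of colour $i$ on $G_i\oplus\langle h\rangle$. By (H1), the blocks of colour $i$ span a space of dimension $k-1$, and the other blocks span $G\oplus W$.
\begin{itemize}
\item The matroid $M_1$ consists of these blocks and a vector $e\in V_1$ that lies outside those three spaces of dimension $k-1$.
\item The matroid $M_2$ consists of these blocks, a further block $D_i$ of colour $i$ on $G_i\oplus\langle f\rangle$ for each $i$, and the vector $e=f$.
\end{itemize}
In either matroid, let $E$ be the ground set and let $Y_i$ be the union of the blocks of colour $i$. Then $\lambda(X)=\dim(\langle X\rangle\cap\langle E\setminus X\rangle)$ for all $X\subseteq E$, and $\lambda(Y_i+e)=k$. Say that $X$ {\em spans} a subspace $V$ if $V\subseteq\langle X\rangle$, and let
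$$\cT(V)=\{X\subseteq E:\lambda(X)<\dim V\text{ and $X$ does not span $V$}\}.$$

\begin{lemma}\label{aretangles}
In each of $M_1$ and $M_2$, the collections $\cT(V_1),\ldots,\cT(V_m)$ are distinct tangles of order $k$. In $M_2$, the collection $\cT(V_0)$ is a tangle of order $k-1$.
\end{lemma}

\begin{proof}
Consider any partition of $E$ into two sets. Each of $V_0$ and $V_1$ contains three blocks, any two of which span it, so one of the two sets spans it. (We consider $V_0$ only in $M_2$.) For $j\ge2$, the space $V_j$ is spanned by any two of $G\oplus\langle w_{j-1}\rangle$ and the two blocks for $w_{j-1}\pm w_j$. So, by induction, one of the two sets spans $V_j$. This gives (T1) and (T3).

Suppose that (T2) fails for $\cT(V_j)$. By Lemma~\ref{partition}, some three members partition $E$. Move each block into a part that spans it. This does not enlarge the span of any part or of its complement, so the parts remain in $\cT(V_j)$. Call a part {\em mixed} if it contains blocks of two different colours; such a part spans $G$. Since $\lambda(Y_i+e)=k$, the number $q$ of mixed parts is at least one.

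If $j=0$, then no mixed part contains any $D_i$. So the three blocks $D_i$ lie in at most two unmixed parts, which is impossible.

Now let $j\ge1$ and let $X$ be a mixed part. Both $X$ and its complement span $G$, and $\lambda(X)\le\dim G+1$. So the terms of $H$ whose blocks lie in $X$ form a set of connectivity at most $1$, and this set does not span $L_j$. By (H3), it lies in one branch at $j$. Hence the blocks of at least $4-q$ branches lie in the $3-q$ unmixed parts, contrary to (H2). This proves (T2).

Finally, for $1\le j<j'\le m$, the blocks for the last $2(m-j)+1$ terms of $H$ form a set of connectivity $k-1$ that spans $V_{j'}$ but not $V_j$. So $\cT(V_j)\ne\cT(V_{j'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
In $M_1$ each $Y_i$ has rank $k-1$, so it belongs to $\cT(V_j)$ for $1\le j\le m$. A tangle of $M_1\del e$ or $M_1\con e$ inducing $\cT(V_j)$ would contain $Y_1$, $Y_2$, and $Y_3$, contrary to (T2). This proves~(i).

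Now consider $M_2$, and let $D=D_1\cup D_2\cup D_3$. For $1\le j\le m$, the sets $D_i$ and $Y_i\setminus D_i$ have rank less than $k$ and so belong to $\cT(V_j)$. Their union $Y_i$ has connectivity $k-1$ in $M_2\con e$. So a tangle of $M_2\con e$ inducing $\cT(V_j)$ would again contain $Y_1$, $Y_2$, and $Y_3$.

The tangle $\cT(V_0)$ contains $E\setminus(D+e)$ and each $D_i$, and $D_1\cup D_2$ has rank $k-2$ in $M_2\con e$. So a tangle of $M_2\con e$ inducing $\cT(V_0)$ would contain $E\setminus(D+e)$, $D_1\cup D_2$, and $D_3$, contrary to (T2). Thus $m+1=\lfloor3k/4\rfloor$ tangles are lost in $M_2\con e$.

It remains to check that no tangle splits. Let $\cT$ and $\cT'$ be distinct tangles of the same order in $M_2\con e$, and let $X$ be a $(\cT,\cT')$-separator. Either $X$ or its complement spans two of the blocks $D_i$, and hence spans $D$. By symmetry, we may assume that the complement does.

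If $x\in X\cap D$, then both $\{x\}$ and $X\setminus\{x\}$ have connectivity at most that of $X$ in $M_2\con e$, so $X\setminus\{x\}$ is also a $(\cT,\cT')$-separator. Repeating this shows that $X\setminus D$ is one. The set $X\setminus D$ does not span $e$ in $M_2$, so it has the same connectivity in $M_2$ as in $M_2\con e$. Therefore $\cT$ and $\cT'$ induce distinct tangles. This proves~(ii).
\end{proof}

\end{document}
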